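# GREEN–KUBO AND ONSAGER RELATIONS IN THE PRESENCE OF TANGENCIES.

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We prove the linear response formula, the Green–Kubo formula for entropy production and Onsager reciprocity for exponentially mixing volume preserving systems whose Pesin constants have a finite moment. Stable-unstable tangencies and zero Lyapunov exponents are allowed. For a force of size $\epsilon$ the formulae hold up to times $\epsilon^{-b}$. They hold in the steady state if there is some noise, which may be smaller than the force by a power of $\epsilon$. An example shows that a polynomial time limit is unavoidable, and that noiseless steady states can violate the formulae.*

&nbsp;

Gallavotti and Ruelle [9] obtained the entropy production to second order, and Onsager reciprocity, for perturbations of a volume preserving Anosov diffeomorphism. Their tool was the differentiability of SRB states [18]. This was later proved for hyperbolic flows [2], [19], and by Dolgopyat [5] for rapidly mixing Anosov elements of abelian actions. The Lorentz gas was treated in [3]. Recently Tsujii and Zhang [23] proved exponential relaxation for perturbations of the time-one map of a generic volume preserving three-dimensional Anosov flow. All these results need a uniform splitting or cone field.

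Most chaotic systems have tangencies and no such structure. Ruelle [20], [21] studied this situation and noted that the formal response series converges if volume is exponentially mixing. Whether the series describes the perturbed system is another matter. Trajectories can be linearized in a force of size $\epsilon$ only for a time of order $\log(1/\epsilon)$, which is van Kampen's objection [12], and tangencies can produce elliptic islands [17] and sinks.

Here we show that the formulae of [9] survive tangencies. They hold for a polynomially long time (Theorem 1), and in the steady state under a noise that is negligible compared with the force (Theorem 2). Previous results with noise, such as [8], keep its amplitude fixed. All our dynamical assumptions concern the equilibrium system. We do not obtain differentiability of noiseless steady states: under our assumptions it is false (Theorem 3).

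---

Let $M$ be a closed connected Riemannian manifold of dimension $d\ge2$, with normalized volume $m$, and let $f$ be a $C^\infty$ diffeomorphism preserving $m$. We write $\|\cdot\|$ for the norm of $L^2(m)$, and $C,c$ for positive constants that may change from line to line. Our first assumption is exponential mixing.

**(M)** *There is $\gamma>0$ such that, for $n\ge0$,*
$$|m(\psi\cdot\phi\circ f^n)-m(\psi)m(\phi)|\le Ce^{-\gamma n}\|\phi\|_{H^1}\|\psi\|_{H^1}.$$

By mollification, exponential mixing in any $C^k$ norm implies (M) for some $\gamma$.

For a covector $\xi\in T_x^*M$ and $n\in\mathbf Z$, let $\xi_n=\xi\circ(D_xf^n)^{-1}$ be its image at $f^nx$. Given $\delta$ and $\lambda$, let $Z_n$ be the set of points $x$ at which the inequality
$$|\xi|\le e^{\delta n}|\xi_{-n}|+e^{-\lambda n}|\xi_n|\tag{1}$$
fails for some $\xi\in T_x^*M$. Our second assumption is that near-tangencies are rare.

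**(T)** *There are $\delta,\lambda$ with $0\le\delta<\min(\gamma,\lambda)$ such that $m(Z_n)\to0$ exponentially as $n\to\infty$.*

This is a statistical version of Mañé's quasi-Anosov condition [16]. To relate it to Pesin theory, suppose that $TM=E^s\oplus E^{cu}$ almost everywhere, that both projections have norm at most $Q(x)$, and that
$$\|D_xf^n|E^s\|\le Q(x)e^{-\lambda_0n},\qquad \|D_xf^{-n}|E^{cu}\|\le Q(x)e^{\delta_0n}\qquad(n\ge0).$$
For every ergodic $f$, Oseledets' theorem gives such bounds with some $\lambda_0>0$, any $\delta_0>0$, and a finite function $Q$. From $\xi(v)=\xi_n(Df^nv^s)+\xi_{-n}(Df^{-n}v^{cu})$ we get
$$|\xi|\le Q^2\big(e^{\delta_0n}|\xi_{-n}|+e^{-\lambda_0n}|\xi_n|\big).$$
By Markov's inequality, *(T) holds if $\delta_0<\min(\gamma,\lambda_0)$ and some positive power of $Q$ is integrable.* Exponential Pesin tails of a similar kind are used in [24] to prove multiple mixing of the unperturbed system.

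The assumptions hold with constant $Q$ for Anosov diffeomorphisms, ergodic toral automorphisms and time-one maps of contact Anosov flows [15]. They also hold for the map with saddle connections described at the end of this note. We assume (M) and (T) from now on.

---

Every diffeomorphism near $f$ can be written $g=f_X=\exp X\circ f$, where $X$ is a vector field and $(\exp X)(y)=\exp_yX(y)$. Let $\|X\|_*$ be the $C^{d+3}$ norm of $X$, and let $J_g$ be the absolute value of the Jacobian of $g$. Put
$$\sigma_g=-\log J_g,\qquad \mathcal L_gh=(h/J_g)\circ g^{-1},\qquad \Omega_g=\mathcal L_g1-1,\qquad \mathcal X=-\operatorname{div}X .$$
The entropy production in a state $\rho$ is $\rho(\sigma_g)$. If $\|X\|_*\le\epsilon$, then $\mathcal L_g$ has norm at most $e^{C\epsilon}$ on $L^2$ and on $L^\infty$, we have $m(\Omega_g)=0$, and in the $C^1$ norm
$$\Omega_g=\mathcal X+O(\epsilon^2),\qquad \sigma_g=\mathcal X\circ f+O(\epsilon^2).\tag{2}$$

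Start from equilibrium and apply forces $X_1,X_2,\dots$. With $g_k=f_{X_k}$, the state at time $n$ is $\rho_n=(g_n\circ\cdots\circ g_1)_*m$.

**Theorem 1.** *There are $b,C>0$ such that, if $\epsilon$ is small, $\|X_k\|_*\le\epsilon$ and $n\le\epsilon^{-b}$, then*
$$\Big|\rho_n(\Phi)-m(\Phi)-\sum_{k=1}^nm(\Omega_{g_k}\cdot\Phi\circ f^{n-k})\Big|\le C\epsilon^b\|\Phi\|_{C^1}\max_k\|\Omega_{g_k}\|_{C^1}.\tag{3}$$
*If all $g_k$ equal $g=f_X$, and $C\log(1/\epsilon)\le n\le\epsilon^{-b}$, then $\rho=\rho_n$ satisfies*
$$\rho(\Phi)=m(\Phi)+\sum_{k=0}^\infty m(\mathcal X\cdot\Phi\circ f^k)+O(\epsilon^{1+b}\|\Phi\|_{C^1}),\tag{4}$$
$$\rho(\sigma_g)=\frac12\sum_{k=-\infty}^\infty m(\mathcal X\cdot\mathcal X\circ f^k)+O(\epsilon^{2+b}).\tag{5}$$

If $f$ is Anosov, $\rho_n$ converges to the SRB state of $g$ at a uniform exponential rate [10], so (4) and (5) contain the formulae of [9].

To define the noise, fix finitely many smooth divergence free fields $Y_l$ that span every tangent space. Let $\omega=(\omega_l)$ be a random vector whose density $p$ is the square of a smooth compactly supported function. Let $\theta_\omega$ be the time-one map of $\eta\sum_l\omega_lY_l$. Since $\theta_\omega$ preserves $m$, the noise adds nothing to $\sigma_g$.

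**Theorem 2.** *Let $g=f_X$ with $\|X\|_*\le\epsilon$, let $\epsilon$ be small, and let $\epsilon^{1+b/4}\le\eta\le\epsilon$. The Markov chain $x\mapsto\theta_\omega(gx)$, with independent $\omega$ at each step, has a unique stationary state $\rho$. This state satisfies (4) and (5).*

Both theorems rest on the following estimate, which is the main new step. It says that correlations, once they have decayed, cannot revive for a long time.

**Proposition.** *There are $a\in(0,1]$ and $C$ such that, if $\epsilon$ is small, $\|X_k\|_*\le\epsilon$ and $m(\psi)=0$, then for all $n$*
$$|m(\psi\cdot\phi\circ g_n\circ\cdots\circ g_1)-m(\psi\cdot\phi\circ f^n)|\le Cn\epsilon^a\|\phi\|_{C^1}\|\psi\|_{C^1}.\tag{6}$$

We postpone its proof and first derive Theorem 1, with $b=a/3$. Telescoping $\mathcal L_{g_n}\cdots\mathcal L_{g_1}1-1$ gives the Kawasaki identity, used in the same way in [3]:
$$\rho_n(\Phi)-m(\Phi)=\sum_{k=1}^nm(\Omega_{g_k}\cdot\Phi\circ g_n\circ\cdots\circ g_{k+1}).\tag{7}$$
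Applying (6) to each term gives (3), because $n^2\epsilon^a\le\epsilon^b$. By (2) and (M), we may replace $\Omega_g$ by $\mathcal X$ and extend the sum to infinity. This gives (4).

Next, $m(e^{-\sigma_g})=1$ implies $m(\sigma_g)=\frac12m(\mathcal X^2)+O(\epsilon^3)$. Take $\Phi=\sigma_g$ in (4). By (2) and (M) the series equals $\sum_{k\ge1}m(\mathcal X\cdot\mathcal X\circ f^k)+O(\epsilon^3)$, and (5) follows.

Continuous time is similar. Let $f^t$ be the flow of a smooth divergence free field $F$, with $f^1$ satisfying (M) and (T). Let $g^t$ be the flow of $F+X$, where $\|X\|_*\le\epsilon$, and put $\rho_t=g^t_*m$. Then $\frac d{dt}\rho_t(\Phi)=m(\mathcal X\cdot\Phi\circ g^t)$. Write $t=n+t'$ with $0\le t'<1$, apply (6) to $g^1$ and $\phi=\Phi\circ g^{t'}$, and use $\|\phi-\Phi\circ f^{t'}\|_\infty\le C\epsilon\|\Phi\|_{C^1}$. For $C\log(1/\epsilon)\le t\le\epsilon^{-b}$ we find
$$\rho_t(\Phi)=m(\Phi)+\int_0^\infty m(\mathcal X\cdot\Phi\circ f^s)\,ds+O(\epsilon^{1+b}\|\Phi\|_{C^1}),\tag{4'}$$
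$$\rho_t(\mathcal X)=\frac12\int_{-\infty}^\infty m(\mathcal X\cdot\mathcal X\circ f^s)\,ds+O(\epsilon^{2+b}).\tag{5'}$$

---

Fluxes and reciprocity now follow by the argument of [9]. Let $X=\sum_\alpha E_\alpha V_\alpha$, with finitely many smooth fields $V_\alpha$ and $\epsilon\asymp|E|$. Put $j_\alpha=-\operatorname{div}V_\alpha$. In any of the states $\rho$ satisfying (4) and (5), define the flux
$$\mathcal J_\alpha=\tfrac12\rho(j_\alpha+j_\alpha\circ f).$$
Then
$$\mathcal J_\alpha=\sum_\beta L_{\alpha\beta}E_\beta+O(|E|^{1+b}),\qquad \rho(\sigma_g)=\sum_\alpha E_\alpha\mathcal J_\alpha+O(|E|^{2+b}),$$
where
$$L_{\alpha\beta}=\tfrac12m(j_\alpha j_\beta)+\sum_{k=1}^\infty m(j_\alpha\circ f^k\cdot j_\beta).$$

Suppose that a smooth involution $\iota$ satisfies $\iota\circ f=f^{-1}\circ\iota$, and that $j_\alpha\circ\iota=\varepsilon_\alpha j_\alpha$ with $\varepsilon_\alpha=\pm1$. The measure $\iota_*m$ is $f$-invariant and absolutely continuous, so it equals $m$ by ergodicity. Hence $m(j_\alpha\circ f^k\cdot j_\beta)=\varepsilon_\alpha\varepsilon_\beta\,m(j_\beta\circ f^k\cdot j_\alpha)$, and we obtain *Onsager reciprocity*:
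$$L_{\alpha\beta}=\varepsilon_\alpha\varepsilon_\beta L_{\beta\alpha}.$$

---

We now prove the Proposition. Mixing first carries $\psi$ to high frequencies, in a cone of growing covectors. By (1), these covectors keep growing, except over a set of small volume. Since the evolved density stays bounded, that set causes only a small loss in $L^2$.

Frequency cones and nonstationary phase are familiar from the Anosov case [1], [7]. Here the cones are neither continuous nor everywhere invariant, and there need be no spectral gap. We therefore use cutoffs of norm at most one, so that successive losses only add up.

Fix $\mu$ with $\delta<\mu<\min(\gamma,\lambda)$. By the chain rule there is $\Lambda$ with the following property. Any composition $G$ of $n\ge1$ maps $f_X$ with $\|X\|_*\le\epsilon$ satisfies
$$\|G^{\pm1}\|_{C^{d+3}}\le e^{\Lambda n},\qquad \operatorname{dist}_{C^1}(G^{\pm1},f^{\pm n})\le\epsilon e^{\Lambda n}.\tag{8}$$
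Let $N$ be a large integer, and call a composition of $N$ such maps a *block*. Put $\ell=e^{-c_1N}$ and assume $\epsilon\le\ell$. We shall choose constants $c_1,c_2,c_3,k_0$ in this order, independently of $N$, and relate $N$ to $\epsilon$ last.

Fix a finite atlas with bounded derivatives in which $m$ is Lebesgue measure. Cover $M$ by at most $C\ell^{-d}$ balls $B_i=B(x_i,\ell)$. Choose smooth real functions $\chi_i$ supported in $B_i$, with $\sum\chi_i^2=1$ and $\|\chi_i\|_{C^s}\le C_s\ell^{-s}$. Assign to each $B_i$ a chart containing a ball of fixed radius about $x_i$.

Let $\mathcal F_ih$ be the unitary Fourier transform of $\chi_ih$ in this chart. We regard it as a function on $T^*_{x_i}M$. Then $\sum_i\|\mathcal F_ih\|^2=\|h\|^2$. For a family $S=(S_i)$ of measurable sets $S_i\subset T_{x_i}^*M$, put
$$\Pi_S=\sum_i\mathcal F_i^*\,1_{S_i}\,\mathcal F_i .$$
We have $0\le\Pi_S\le1$ and $\Pi_S+\Pi_{S^c}=1$.

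For $R\ge1$, let $D(R)$ be the family of balls $\{|\xi|\le R\}$. Summing over $i$ by the triangle inequality gives
$$\|\Pi_{D(R)}h\|_{H^1}\le C\ell^{-d-1}R\|h\|,\qquad \|\Pi_Sh\|\le C\ell^{-d-1}R^{-1}\|h\|_{H^1}\quad\text{if }S\cap D(R)=\emptyset.\tag{9}$$

Call $i$ *good* if $B_i\not\subset Z_N$, and *bad* otherwise. Define the cones
$$\Gamma_i=\{\xi\in T^*_{x_i}M:\ |\xi|\ge e^{\mu N}|\xi_{-N}|\}.$$
Given a block $G$, call $\xi\in T^*_{x_i}M$ and $\zeta\in T^*_{x_j}M$ *matched* if, in the charts of $B_i$ and $B_j$,
$$|\xi-DG(x)^T\zeta|<\ell\,(|\xi|+|\zeta|)\quad\text{for some }x\in B_i\cap G^{-1}B_j .$$

**Lemma 1.** *If $c_1$ is large enough, the following holds for large $N$ and all matched $\xi,\zeta$.*

*(a) $|\zeta_{-N}|\le2|\xi|$.*

*(b) If $i$ is good and $\xi\in\Gamma_i$, then $\zeta\in\Gamma_j$ and $|\zeta|\ge|\xi|$.*

*Proof.* In this proof $C$ does not depend on $c_1$. By (8), $|\xi|$ and $|\zeta|$ agree within a factor $e^{CN}$.

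Let $y\in B_i$, and let $\xi^y$ be the covector at $y$ with the same components as $\xi$. The points $y$ and $f^{-N}x_j$ are within $\ell e^{CN}$ of $x$. So $Df^N$ at either point differs from $DG(x)$ by at most $\ell e^{CN}$. The matrices $Df^{\pm N}$ have norms and Lipschitz constants at most $e^{CN}$. Hence each of the ratios
$$|\zeta_{-N}|/|\xi|,\qquad|\xi^y_N|/|\zeta|,\qquad|\xi^y|/|\xi|,\qquad|\xi^y_{-N}|/|\xi_{-N}|$$
equals $1+O(\ell e^{CN})$. If $c_1>C$, they all lie in $[\frac12,2]$ for large $N$. This proves (a).

For (b), take $y\in B_i\setminus Z_N$ and apply (1) to $\xi^y$:
$$\tfrac12|\xi|\le2e^{(\delta-\mu)N}|\xi|+2e^{-\lambda N}|\zeta| .$$
For large $N$ this gives $|\zeta|\ge\frac18e^{\lambda N}|\xi|\ge2e^{\mu N}|\xi|\ge e^{\mu N}|\zeta_{-N}|$. ∎

Put $\beta_N=e^{-N}+m(Z_N)^{1/2}$.

**Lemma 2.** *Let $R_0=e^{c_3N}$, with $c_3$ large enough, and let $G$ be a block. Suppose that, whenever $i$ is good, $\xi\in S_i$ and $\zeta\notin S'_j$, the pair $\xi,\zeta$ is not matched and $|\xi|+|\zeta|\ge R_0$. Then*
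$$\|\Pi_{S'^c}\mathcal L_Gh\|\le e^{C\epsilon N}\|\Pi_{S^c}h\|+C\beta_N\|h\|_\infty.\tag{10}$$

*Proof.* Write $h=\Pi_{S^c}h+\Pi^{\rm bad}_Sh+\Pi_S^{\rm good}h$, splitting the sum that defines $\Pi_S$. The first term contributes the first term of (10). For the second,
$$\|\Pi_S^{\rm bad}h\|^2\le\sum_{i\ \rm bad}\|\chi_ih\|^2\le m(Z_N)\|h\|_\infty^2 .$$

For the third, the operator $\mathcal F_j\mathcal L_G\mathcal F_i^*$ has kernel
$$(2\pi)^{-d}\int e^{\sqrt{-1}\,(\xi\cdot x-\zeta\cdot G(x))}\chi_i(x)\,\chi_j(Gx)\,dx .$$
If $\xi,\zeta$ are not matched, the gradient of the phase is at least $\ell(|\xi|+|\zeta|)$ on the support of the integrand. Its further derivatives, up to order $d+1$, are at most $Ce^{\Lambda N}|\zeta|$. Integrating by parts $d+1$ times bounds the kernel by $e^{c_2N}(|\xi|+|\zeta|)^{-d-1}$, where $c_2$ depends only on $f$ and $c_1$.

Thus, for good $i$, the Hilbert–Schmidt norm of $1_{S_j'^c}\mathcal F_j\mathcal L_G\mathcal F_i^*1_{S_i}$ is at most $Ce^{c_2N}/R_0$. There are at most $C\ell^{-2d}$ pairs $i,j$. So the third term contributes at most $Ce^{-N}\|h\|$ if $c_3\ge2dc_1+c_2+1$. ∎

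We also require $c_3\ge(d+1)c_1+\Lambda+1$. For $R\ge R_0$, Lemma 2 applies to the following two pairs:
$$S=\Gamma\cup D(R),\qquad S'=\Gamma\cup D(2e^{\mu N}R);\tag{11}$$
$$S=S'=\Gamma\setminus D(R).\tag{12}$$
For (12), this is Lemma 1(b). For (11), suppose that $i$ is good and that $\xi\in S_i$, $\zeta\notin S'_j$ are matched. Then $\zeta\notin\Gamma_j$, so $\xi\notin\Gamma_i$ and $|\xi|\le R$. It follows that $|\zeta|<e^{\mu N}|\zeta_{-N}|\le2e^{\mu N}R$, a contradiction. In both cases one of $|\xi|,|\zeta|$ exceeds $R_0$.

Choose an integer $k_0$ with
$$(\gamma-\mu)k_0\ge(d+1)c_1+c_3+1 .$$
Put $N=\lfloor c_0\log(1/\epsilon)\rfloor$, with $c_0$ so small that $\epsilon\le\ell$ and $\epsilon e^{\Lambda k_0N}\le e^{-N}$.

Normalize $\|\phi\|_{C^1}=\|\psi\|_{C^1}=1$. We may assume $n\le1/\epsilon$, since otherwise (6) is trivial. If $n\le k_0N$, the left side of (6) is at most $Ce^{-N}$ by (8). So let $n>k_0N$. By (M), the unperturbed correlation in (6) is then at most $Ce^{-N}$.

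Put $h_k=\mathcal L_{g_{kN}}\cdots\mathcal L_{g_1}\psi$ for $kN\le n$. Then $\|h_k\|_\infty\le e^{C\epsilon n}\le C$. Let $R_k=(2e^{\mu N})^kR_0$ and $R=R_{k_0}$. By (9), $\|\Pi_{(\Gamma\cup D(R_0))^c}\psi\|\le Ce^{-N}$. Applying (10) $k_0$ times with the pairs (11) gives
$$\|\Pi_{(\Gamma\cup D(R))^c}h_{k_0}\|\le C\beta_N.\tag{13}$$

Mixing removes the low frequencies. By (8), $\|h_{k_0}-\mathcal L_f^{k_0N}\psi\|\le Ce^{-N}$. By duality, (M) and (9),
$$\|\Pi_{D(R)}\mathcal L_f^{k_0N}\psi\|\le C\ell^{-d-1}R\,e^{-\gamma k_0N}\le Ce^{-N}.\tag{14}$$
Let $S=\Gamma\setminus D(R)$. Its complement is the disjoint union of $D(R)$ and $(\Gamma\cup D(R))^c$. So (13) and (14) give $\|\Pi_{S^c}h_{k_0}\|\le C\beta_N$.

From now on apply (10) with the pair (12). The factors $e^{C\epsilon N}$ have bounded product, and therefore
$$\|\Pi_{S^c}h_k\|\le Ck\beta_N\qquad(k_0N\le kN\le n).$$

Finally take $k=\lfloor n/N\rfloor$ and $\tilde\phi=\phi\circ g_n\circ\cdots\circ g_{kN+1}$. We have $\|\tilde\phi\|\le1$ and $\|\tilde\phi\|_{H^1}\le Ce^{\Lambda N}$, so $\|\Pi_S\tilde\phi\|\le Ce^{-N}$ by (9). The perturbed correlation in (6) equals $m(h_k\tilde\phi)$, and
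$$|m(h_k\tilde\phi)|\le\|\Pi_{S^c}h_k\|\,\|\tilde\phi\|+\|h_k\|\,\|\Pi_S\tilde\phi\|\le Ck\beta_N .$$
By (T), $\beta_N\le C\epsilon^a$ for some $a\in(0,1]$. This proves the Proposition. ∎

---

To prove Theorem 2, we show that the noisy system relaxes well before the time $\epsilon^{-b}$. The comparison of dissipation with mixing follows the idea of [4], [6]. Here the reference map $f$ is farther from $g$ than the noise amplitude, which costs a power of $\epsilon/\eta$.

Let $Kh=\int h\circ\theta_\omega^{-1}\,p(\omega)\,d\omega$. Densities evolve under $\mathcal P=K\mathcal L_g$. We first check that
$$\eta^2\|\nabla Kh\|^2\le C\big(\|h\|^2-\|Kh\|^2\big).\tag{15}$$
Write $\theta_\omega^{-1}y=\Theta(\eta\omega,y)$. The derivative $\partial_1\Theta$ is onto when the first argument is small. So, for a unit vector $v\in T_yM$, we can solve $\partial_1\Theta\cdot W=\partial_2\Theta\cdot v$, with $W$ uniformly bounded in $C^1$ as a function of the first argument. For smooth real $h$, integration by parts in $\omega$ gives
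$$v\cdot\nabla Kh(y)=-\eta^{-1}\int\big(h(\theta_\omega^{-1}y)-Kh(y)\big)\operatorname{div}_\omega\big(W(\eta\omega)p(\omega)\big)\,d\omega .$$
The divergence is at most $C\sqrt p$. By Cauchy–Schwarz, $\eta^2|\nabla Kh|^2\le C(K(h^2)-(Kh)^2)$. Integrating gives (15), which extends to $L^2$ by density.

Now let $h$ be real, with $m(h)=0$ and $\|h\|=1$. Put $u_k=\mathcal P^kh$ and $n_0=\lceil C_0\log(1/\eta)\rceil$. Summing (15), and using Poincaré's inequality and $\|\mathcal L_g\|\le e^{C\epsilon}$, we get
$$\eta^2\sum_{k=1}^{n_0}\|u_k\|_{H^1}^2\le C\Delta,\qquad\Delta=1-\|u_{n_0}\|^2+Cn_0\epsilon .$$
Each map $\theta_\omega\circ g$ is $C\epsilon$-close to $f$ in $C^1$, so $\|u_{k+1}-\mathcal L_fu_k\|\le C\epsilon\|u_k\|_{H^1}$. As $\mathcal L_f$ is unitary,
$$\|u_{n_0}-\mathcal L_f^{n_0-1}u_1\|\le C(\epsilon/\eta)\sqrt{n_0\Delta}.$$
Take the scalar product with $u_{n_0}$ and use (M):
$$\|u_{n_0}\|^2\le Ce^{-\gamma n_0}\eta^{-2}+C(\epsilon/\eta)\sqrt{n_0\Delta}.$$
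For large $C_0$ the first term is at most $\frac14$. Hence either $\|u_{n_0}\|^2\le\frac12$, or $\Delta\ge c\,\epsilon^{b/2}/n_0$. In both cases $\|u_{n_0}\|^2\le1-c\,\epsilon^{b/2}/n_0$. On functions of mean zero we therefore have
$$\|\mathcal P^k\|\le C\exp\big(-c\,k\,\epsilon^{b/2}/\log^2(1/\epsilon)\big).\tag{16}$$

Thus $\mathcal P^n1$ converges in $L^2$ to a stationary density. The transition probabilities have bounded densities, since $\partial_1\Theta$ is onto. Every stationary state then has a density in $L^2$, and is unique by (16).

For $n=\lfloor c\,\epsilon^{-b}\rfloor$, (16) shows that $\mathcal P^n1$ is within $O(\epsilon^3)$ of its limit. Each $\theta_\omega\circ g$ has the form $f_{X'}$ with $\|X'\|_*\le C\epsilon$, and
$$\Omega_{\theta_\omega\circ g}=\Omega_g\circ\theta_\omega^{-1}=\mathcal X+O(\epsilon^2)$$
in $C^1$. Apply (3) to each realization of the noise, and average. This gives (4), and (5) follows as before. ∎

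---

We end with an example that has tangencies and shows the limits of Theorem 1. We have not optimized $b$, and we do not know whether (T) can be dropped.

**Theorem 3.** *There is a reversible, real analytic, area preserving diffeomorphism $f$ of a closed surface that has saddle connections and satisfies (M) and (T). There are also $B>0$ and a smooth $\Phi$ such that, for arbitrarily small $\epsilon$, the following hold.*

*(a) Some $f_X$ with $\|X\|_*\le\epsilon$ has a periodic sink with entropy production at least $c\,\epsilon/\log(1/\epsilon)$.*

*(b) Some $g=f_X$ with $\|X\|_*\le\epsilon$ satisfies $|\rho_n(\Phi)-m(\Phi)|\ge\epsilon^{-1}\|\Omega_g\|_{C^1}>0$ at a time $n\le\epsilon^{-B}$.*

A sink carries a natural nonequilibrium state in the sense of [9], so by (a) such states need not obey (5). The sum in (3) is always $O(\|\Omega_g\|_{C^1})$, so by (b) the time limit in (3) cannot be extended to $\epsilon^{-B}$.

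*Proof.* We use the volume preserving blow-up of Katok and Lewis [13]. The transfer of exponential mixing through a singular change of coordinates is also used in [11].

Let $A=\begin{pmatrix}2&1\\3&2\end{pmatrix}$ act on $\mathbf T^2$. It is reversed by $\operatorname{diag}(1,-1)$. In suitable linear, area preserving coordinates, $A(u,v)=(\nu u,\nu^{-1}v)$ with $\nu=2+\sqrt3$, and some lattice vector equals $(a_0,-a_0)$ with $a_0>0$.

Replace the origin by the circle $\mathcal C$ of lines through it. Near $\mathcal C$ use coordinates $(s,\vartheta)\sim(-s,\vartheta+\pi)$, where
$$(u,v)=\operatorname{sgn}(s)\sqrt{2|s|}\,e_\vartheta,\qquad e_\vartheta=(\cos\vartheta,\sin\vartheta).$$
This defines a closed surface $M$ with area element $|ds\,d\vartheta|$. The map $A$ becomes $(s,\vartheta)\mapsto(s|Ae_\vartheta|^2,\arg Ae_\vartheta)$, so it lifts to an analytic area preserving map $f$. The involution lifts in the same way. The circle $\mathcal C$ consists of two saddles and two arcs connecting them.

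Let $r$ be the distance to the origin on the torus. The map $M\setminus\mathcal C\to\mathbf T^2\setminus\{0\}$ and its inverse have derivatives bounded by $C/r$. Cutting off a $C^1$ function on $M$ at $r\asymp r_1$ changes it by $O(r_1)$ in $L^2$, and leaves a function on $\mathbf T^2$ with Lipschitz constant $O(1/r_1)$. By Fourier series, the correlations of $A$ are $O(\nu^{-n})$ in $H^1$ norms. Taking $r_1=\nu^{-n/3}$ gives exponential mixing for $f$, hence (M).

On the torus, $|\xi|\le C\nu^{-n}(|\xi_n|+|\xi_{-n}|)$. Outside a set of area $O(\nu^{-2n/5})$, we have $r\ge\nu^{-n/5}$ at $x$ and at $f^{\pm n}x$. At such points the same inequality holds on $M$ with the factor $C\nu^{-3n/5}$. This gives (T) with $\delta=0$ and $\lambda=\frac12\log\nu$.

Now let
$$r_j=a_0/(\nu^j-\nu^{-j}),\qquad z_j=(r_j,r_j).$$
Since $A^jz_j-A^{-j}z_j=(a_0,-a_0)$, we have $f^{2j}z_j=z_j$. The functions
$$I=s\sin2\vartheta,\qquad t=\tfrac12\log\cot\vartheta$$
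are smooth area preserving coordinates near an arc of $\mathcal C$. For $u,v>0$ they equal $uv$ and $\frac12\log(u/v)$. Thus $z_j$ has coordinates $(I_j,0)$, with $I_j=r_j^2$.

Let $V=\{|I|<I_*,\ |t|<\frac12\log\nu\}$. If $I_*$ is small and $j$ is large, the points $A^lz_j$ with $-j\le l<j$ lie in $V$ only for $l=0$. Indeed, those in a fixed small square about the origin of the plane have $t=l\log\nu$. The others lie within $r_j$ of two fixed compact segments of the axes. The projections of these segments to $\mathbf T^2$ miss the origin, because the axes have irrational slopes.

For $q\in\{0,1\}$ and small $\tau>0$, choose a diffeomorphism $\Psi_q$ supported in a fixed compact subset of $V$, and $O(\tau)$-close to the identity in every $C^k$ norm. We require that, in a fixed neighbourhood of $(I,t)=(0,0)$,
$$\Psi_q(I,t)=(I-\tau t-q\tau(I-I_j),\ t).$$
We take $\Psi_0$ area preserving, by cutting off the Hamiltonian of the shear.

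Put $g=\Psi_q\circ f$ and $\kappa=\tau/(4I_j)$. In the coordinates $u,v$, the return map at $z_j$ has derivative
$$\begin{pmatrix}1-\kappa-q\tau/2&\kappa-q\tau/2\\-\kappa-q\tau/2&1+\kappa-q\tau/2\end{pmatrix}\begin{pmatrix}\nu^{2j}&0\\0&\nu^{-2j}\end{pmatrix}.$$
Its determinant is $1-q\tau$. Its trace is affine in $\kappa$, and equals $1$ for a value $\kappa=1+o(1)$. Fix this value. Then $\tau\asymp\nu^{-2j}$, and we take $\epsilon=C\tau$.

For $q=1$ the multipliers are nonreal, of modulus $\sqrt{1-\tau}$. The orbit is a sink with entropy production $-\log(1-\tau)/(2j)$. This proves (a).

For $q=0$ the multipliers are $e^{\pm\sqrt{-1}\,\pi/3}$. The derivatives of the return map up to order five are bounded by $\tau^{-C}$ on a disc of radius $\tau^C$. The same bound holds for a unimodular matrix conjugating its linear part to a rotation. Apply this conjugacy and rescale by $\tau^{c_4}$, with $c_4$ large. We obtain an area preserving map of the disc $|w|\le1$ into the plane, with derivatives up to order five bounded uniformly in $j$. The corresponding orbit segments stay within $\tau$ of the periodic orbit on the torus.

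There are no resonances of order at most four. Birkhoff's normal form ([22], §23) therefore gives a function $|w|^2+O(|w|^3)$ that changes by $O(|w|^5)$ at each return, with uniform constants. So the disc $|w|\le\varrho$ stays in $|w|\le2\varrho$ for $c\varrho^{-3}$ returns.

Take $\varrho=\tau^{2c_4+2}$. We obtain a set $U$ whose points follow the periodic orbit for $n_1$ steps, where $n_1$ is a multiple of $2j$ and
$$m(U)\,n_1\ge c\,\tau^{2c_4}\varrho^{-1}=c\,\tau^{-2},\qquad n_1\le\epsilon^{-B}$$
for a suitable $B$.

Choose a smooth $\Phi$ with $m(\Phi)=0$ and $\Phi=1$ near $\mathcal C$. Only boundedly many of the $2j$ points of the orbit are away from $\mathcal C$. Hence $\sum_{k<n_1}\Phi\circ g^k\ge n_1/2$ on $U$. Put $H_n=\sum_{k=0}^{n-1}m(\Phi\cdot\Phi\circ g^k)$. Since $g$ preserves area,
$$\tfrac14n_1^2\,m(U)\le\Big\|\sum_{k<n_1}\Phi\circ g^k\Big\|^2=\sum_{n=1}^{n_1}\big(2H_n-m(\Phi^2)\big).$$
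Thus $H_n\ge c\,\tau^{-2}$ for some $n\le n_1$.

Solve $-\operatorname{div}Y=\Phi$, and replace $g$ by $\exp(\tau'Y)\circ g$. As $\tau'\to0$ with $j$ and $n$ fixed, $\Omega=\tau'\Phi+O(\tau'^2)$ in $C^1$. By (7),
$$\rho_n(\Phi)-m(\Phi)=\tau'H_n+o(\tau').$$
For large $j$ and small $\tau'$, this proves (b). ∎

&nbsp;
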